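# Exact thermodynamic barriers to heterogeneous crystal nucleation in contact and immersion modes

Claude

*Autonomous unpublished manuscript*

## Abstract

A foreign particle often freezes a supercooled droplet more readily when it touches the droplet surface than when it is immersed. The existing thermodynamic theory for faceted nuclei assumes a convex nucleus and a flat liquid surface, and it does not let the line tensions affect the shape. We go beyond these restrictions in three steps. First, without line tensions, we obtain a sharp lower bound on the contact barrier over all faceted crystals and all deformations of the liquid surface. It shows that a partially wettable facet helps only if its misalignment with that surface is smaller than its own contact angle. Second, for a simple polyhedral nucleus, we determine the critical shape and work to all orders in the line tensions by reduction to Minkowski's problem. Third, for hexagonal ice and an open set of values of the four line tensions, we prove that explicit prisms give the exact barrier even when nonconvex crystals and curved menisci compete. This yields necessary and sufficient conditions for contact enhancement at particle contact angles of 0° and 90°, and excludes enhancement over wide ranges of other angles.

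## 1 Introduction

Much of the ice in clouds forms on foreign particles, and the freezing temperature depends on where the particle is located.$^{1,2}$ A particle at the surface of a droplet (contact mode) can act at a higher temperature than the same particle inside it (immersion mode). The effect is not universal. Drops on smooth substrates showed no preference for freezing at the contact line, whereas drops on nanotextured substrates did.$^{3}$

Djikaev and Ruckenstein$^{4}$ compared the two modes for faceted nuclei, extending a theory of homogeneous surface-stimulated nucleation.$^{5}$ They found that a partially wettable facet lying in the droplet surface lowers the surface part of the barrier, and estimated that line tensions may matter as much or more. Their comparison, eq. (27) of ref. 4, is of first order in the line tensions, and their numerical treatment varies the size of a fixed shape. The contact angle of the particle does not constrain their geometry. They did not reach a definite criterion for enhancement.

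Sear$^{6}$ argued from a lattice model and isotropic capillarity that contact lines generically favor nucleation. Hussain and Haji-Akbari$^{7}$ found enhancement in simulations of thin supported films, with nuclei spanning the film. Faceted nuclei at deformable grain boundaries have been studied with displaced Wulff shapes$^{8,9}$ and numerically.$^{10}$ Minimality of a lens at a free interface has been proved for isotropic tensions,$^{11}$ and in the plane for a single anisotropic tension,$^{12}$ in both cases without a particle or line tension. Equilibria of anisotropic drops with wetting and line tension were studied by Koiso and Palmer.$^{13}$ To our knowledge, no exact barrier over unrestricted faceted shapes has been obtained for the four-phase problem with line tensions.

In this paper we obtain such barriers. Section 2 derives a general bound, solves the polyhedral problem with line tensions, and proves global optimality for hexagonal ice. Section 3 evaluates the formulas with the parameters of ref. 4. Section 4 summarizes the results and their limits.

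## 2 Free energy of crystal nuclei in contact and immersion modes

We use the capillarity approximation and, as in ref. 4, take the particle and droplet to be much larger than the nucleus. The labels $l,v,c,s$ denote liquid, vapor, crystal and particle.

The particle fills $z<0$ and has normal $n$. The undisturbed liquid surface is a plane $\Pi$, whose normal $e$ points into the vapor. Young's law gives

$$\sigma_{vs}-\sigma_{ls}=\sigma_{lv}\cos\theta,\qquad \cos\theta=e\cdot n,\qquad 0\le\theta<\pi. \tag{1}$$

For $\theta=0$ the particle is covered everywhere. The film thickness is then a free parameter, since a wedge of vanishing angle offers every thickness.

The crystal $C$ is any bounded polyhedral set whose free faces have outward normals in a given finite list $n_i$. It need not be convex or connected. Its lattice orientation is fixed; if several orientations are possible, their barriers are to be compared. Facet $i$ has tension $\sigma_i$ against the liquid and $\sigma_i^v$ against the vapor, and the melt meets it at the angle $\theta_i$ given by

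$$\sigma_{lv}\cos\theta_i=\sigma_i^v-\sigma_i.$$

The liquid surface is any piecewise smooth surface that coincides with $\Pi$ far away. At most three phases meet along a line.

Let $F$ be the footprint of the crystal on the particle, and let $p>0$ be the free energy of freezing per unit volume. The reversible work of formation is

$$W=-p|C|+\int_{cl}\sigma_i+\int_{cv}\sigma_i^v+\sigma_{cs}|F|+\sigma_{lv}\Delta A_{lv}+\sigma_{ls}\Delta A_{ls}+\sigma_{vs}\Delta A_{vs}+\Lambda, \tag{2}$$

$$\Lambda=\tau_{cls}L_{cls}+\tau_{cvs}L_{cvs}+\tau_{clv}L_{clv}+\tau_{lvs}\Delta L_{lvs}.$$

Here $|\cdot|$ denotes volume or area, $L$ is a length, and $\Delta$ is the change from the undisturbed state. We write $\gamma=\sigma_{cs}-\sigma_{ls}$.

A *growth path* starts with no crystal. Faces and lines move continuously along it, and new ones appear with zero size. Eventually $W\to-\infty$ and the crystal contains arbitrarily large balls. The *barrier* is the infimum, over growth paths, of the highest work encountered. We call it $W^{con}_*$ when the liquid surface is available and $W^{imm}_*$ when it is not. A nucleus can stay away from the surface, so $W^{con}_*\le W^{imm}_*$, and enhancement means strict inequality.

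We shall use the Wulff inequality.$^{14}$ If $K$ is a convex body in dimension $m=2$ or $3$ with support function $h_K$, then every bounded polyhedral set $X$ with outward normal $\nu$ satisfies

$$\oint_{\partial X}h_K(\nu)\ \ge\ m|K|^{1/m}|X|^{1-1/m}. \tag{3}$$

### 2.1 Foreign particle within the liquid

We first recall Winterbottom's solution$^{15}$ for $\Lambda=0$. Let

$$K_{imm}=\{x:\ x\cdot n_i\le\sigma_i\ \text{for all } i,\ \ -x\cdot n\le\gamma\}.$$

Throughout, bodies of this kind are assumed to be bounded, to have positive volume, and to have a facet on the particle.

Each face of $C$ costs at least $h_{K_{imm}}(\nu)$ per unit area. Hence eq. (3) gives $W\ge3|K_{imm}|^{1/3}|C|^{2/3}-p|C|$, with equality for scaled copies of $K_{imm}$. Every path passes through the volume that maximizes the right side, so

$$W_*^{imm}=4|K_{imm}|/p^2. \tag{4}$$

### 2.2 Foreign particle meeting the liquid-vapor interface

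The deformation of the liquid surface can be isolated with a constant vector field, as in the method of paired calibrations.$^{16}$ Let $N$ be the normal of that surface, pointing into the vapor. Apply the divergence theorem to the field $e$ in the vapor within a large ball, and subtract the same identity for the undisturbed state. This gives

$$\Delta A_{lv}+\cos\theta\,\Delta A_{vs}=\int_{lv}(1-e\cdot N)-\int_{cv}e\cdot\nu.$$

Since $\Delta A_{ls}+\Delta A_{vs}+|F|=0$, eqs. (1) and (2) now yield the identity

$$W=-p|C|+\int_{cl}\sigma_i+\int_{cv}(\sigma_i^v-\sigma_{lv}\,e\cdot n_i)+\gamma|F|+\sigma_{lv}\int_{lv}(1-e\cdot N)+\Lambda. \tag{5}$$

The last integral is nonnegative. We call the coefficients of the crystal areas in eq. (5) the *effective tensions*.

Let $\varphi_i$ be the angle between $n_i$ and $e$. The smaller of the two effective tensions of facet $i$ is

$$\tilde\sigma_i=\sigma_i-\sigma_{lv}\max(0,\cos\varphi_i-\cos\theta_i).$$

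Define $K$ in the same way as $K_{imm}$, with $\tilde\sigma_i$ in place of $\sigma_i$. Every face of $C$ then costs at least $h_K(\nu)$ per unit area. For $\Lambda=0$ the argument of Section 2.1 gives

$$4|K|/p^2\ \le\ W_*^{con}\ \le\ 4|K_{imm}|/p^2. \tag{6}$$

Suppose that one facet $k$ has $n_k=e$ and that all the others have $\varphi_i\ge\theta_i$. Place a scaled copy $\xi K$ on the particle with facet $k$ in $\Pi$. Then $N=e$, and the effective tension of each face equals its support number in $K$. Thus $W=|K|(3\xi^2-p\xi^3)$, whose maximum is the left side of eq. (6). We reach the following conclusion.

*Without line tensions, the contact mode can be enhanced only if*

$$\varphi_i<\theta_i\quad\text{for some facet } i. \tag{7}$$

*If the only such facet is parallel to $\Pi$, then $W_*^{con}=4|K|/p^2$ exactly.*

Partial wettability, the condition of refs. 4 and 5, requires only $\theta_i>0$. Inequality (7) adds a restriction that no bending of the meniscus can circumvent.

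### 2.3 Line tensions of a polyhedral nucleus

We now allow line tensions of either sign. In this subsection only, we adopt the geometry of ref. 4: a flat liquid surface and a convex nucleus with one facet on the particle. In the contact mode a second facet lies in $\Pi$.

Number all the facets, including these two, and write the nucleus as $P(h)=\{x:x\cdot n_i\le h_i\}$. Let $s_i$ be the effective tension of facet $i$ divided by $p$. Assume that $P(s)$ has all its facets and is simple, meaning that three facets meet at each vertex.

Let $\mathcal T$ be the open convex cone of vectors $h$ that give the same arrangement of facets, edges and vertices. On $\mathcal T$ the volume is a cubic form $V(h)=V(h,h,h)$, whose polarization is the mixed volume. The facet areas are $A_i=\partial V/\partial h_i$, and the edge lengths are linear in $h$.$^{17}$ Therefore $\Lambda(h)=\sum_i c_ih_i$ for some constants $c_i$, and

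$$W(h)=-pV(h)+3pV(s,h,h)+\Lambda(h).$$

The substitution $h=s+y$ cancels the terms quadratic in $y$:

$$W=2pV(s)+\Lambda(s)+p\Big[\sum_iB_iy_i-V(y)\Big],\qquad B_i=A_i(s)+\frac{c_i}{p}. \tag{8}$$

The stationarity conditions are thus $A_i(y)=B_i$. Translation invariance of $V$ and $\Lambda$ gives $\sum_iB_in_i=0$. When all $B_i>0$, Minkowski's theorem$^{17}$ provides a convex polyhedron $Y$ with normals $n_i$ and facet areas $B_i$, unique up to translation.

Suppose that the support numbers of $Y$ lie in $\mathcal T$. Then $h=s+y$ describes the Minkowski sum $P(s)+Y$. It is the only stationary point in $s+\mathcal T$, up to translation. The Hessian of $W$ there is $-p\,\partial A_i/\partial y_j$. By Alexandrov's theorem,$^{17,18}$ the matrix $\partial A_i/\partial y_j$ has exactly one positive eigenvalue, and its kernel consists of the translations. The same theorem and the implicit function theorem show that our supposition holds for all sufficiently small line tensions. Using $\sum_iB_iy_i=3|Y|$, we conclude as follows.

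*The nucleus $P(s)+Y$ is a saddle point with exactly one unstable direction. To all orders in the line tensions, its work of formation is*

$$W_*=2pV(s)+\Lambda(s)+2p|Y|. \tag{9}$$

Expansion to first order gives $4pV(s)+2\Lambda(s)$, which is the form of eqs. (13) and (22) of ref. 4.

Maximizing $W$ over the size of the fixed shape $P(s)$ gives instead eq. (9) with $|Y|$ replaced by $V(s)(1+\epsilon)^{3/2}$, where $\epsilon=\Lambda(s)/(3pV(s))$. Minkowski's inequality$^{17}$ states that

$$3V(s)(1+\epsilon)=\sum_iB_is_i\ge3|Y|^{2/3}V(s)^{1/3}.$$

The fixed shape therefore overestimates $W_*$ unless $Y$ is homothetic to $P(s)$.

For ice Ih with a basal facet on the particle, the solution is elementary. Use the subscripts $b$ and $p$ for basal and prismal facets, and put

$$\delta_{b,p}=\sigma_{lv}(1-\cos\theta_{b,p}),\qquad \beta=\sigma_b+\gamma,\qquad \omega=\sigma_b-\gamma,\qquad \tau=\tau_{cls}.$$

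We assume $\beta,\omega>0$, $\delta_b<\beta$, $\delta_p<\sigma_p$ and $\theta_b,\theta_p\le60^\circ$.

Let $(a,d)$ denote the hexagon with support number $a-d$ on one side, of normal $n_0$, and $a$ on the other five. It is *proper*, with six sides of positive length, if $|d|<a$. The mixed area of two such hexagons is

$$\mathcal A\big((a,d),(a',d')\big)=\frac{6aa'-ad'-a'd-dd'}{\sqrt3},$$

and $\mathcal A(q)=\mathcal A(q,q)$ is the area.

Take $\theta=90^\circ$ and $n_0=e$, the geometry of the numerical example of ref. 4. Side $0$ of the base replaces a piece of the original contact line, and the other three edges of that facet are $clv$ lines. Accordingly, define

$$\mu=\tau_{clv}+\tau_{cvs}-\tau_{lvs}-\tau,\qquad \eta=2\tau_{clv},$$

$$\boldsymbol\sigma=(\sigma_p,\delta_p),\qquad\boldsymbol\kappa=(\tau,-\mu),\qquad\boldsymbol\rho=\beta\boldsymbol\sigma+p\boldsymbol\kappa.$$

A prism with height $H$ and any convex hexagonal base $q$ has

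$$W=-u\mathcal A(q)+2\mathcal A(H\boldsymbol\sigma+\boldsymbol\kappa,q)+\eta H,\qquad u=pH-\beta. \tag{10}$$

Assume that $\boldsymbol\rho$ is proper and that $\mathcal A(\boldsymbol\sigma)+p\eta>0$. For $u>0$ the hexagon $H\boldsymbol\sigma+\boldsymbol\kappa=(u\boldsymbol\sigma+\boldsymbol\rho)/p$ is then proper.

Every growth path of such prisms crosses the set on which $u>0$ and $u^2\mathcal A(q)=\mathcal A(H\boldsymbol\sigma+\boldsymbol\kappa)$. On this set the inequality $\mathcal A(q,q')^2\ge\mathcal A(q)\mathcal A(q')$ gives $W\ge R(H)$, where

$$R(H)=\frac{\mathcal A(H\boldsymbol\sigma+\boldsymbol\kappa)}{u}+\eta H=\frac{u[\mathcal A(\boldsymbol\sigma)+p\eta]+\mathcal A(\boldsymbol\rho)/u+2\mathcal A(\boldsymbol\sigma,\boldsymbol\rho)}{p^2}+\frac{\eta\beta}{p}. \tag{11}$$

The minimum over $u>0$ is

$$W_\perp=\frac{2}{p^2}\Big[\sqrt{[\mathcal A(\boldsymbol\sigma)+p\eta]\,\mathcal A(\boldsymbol\rho)}+\mathcal A(\boldsymbol\sigma,\boldsymbol\rho)\Big]+\frac{\eta\beta}{p}. \tag{12}$$

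It is attained at $u^2=\mathcal A(\boldsymbol\rho)/[\mathcal A(\boldsymbol\sigma)+p\eta]$ and $q=(H\boldsymbol\sigma+\boldsymbol\kappa)/u$. This is the saddle (9), with $Y$ a prism of height $u/p$ and base $\boldsymbol\rho/(pu)$.

Along the scaled copies of this nucleus, $W$ is a cubic in the scale factor. Its second derivative at the saddle is $-6pV(y,h,h)<0$, so the saddle is its only local maximum. Thus $\max(0,W_\perp)$ is the exact barrier within this family of prisms, for either sign of the line tensions.

The same calculation applies to an immersed prism, and to a prism that spans the film at $\theta=0$. It gives, respectively,

$$W_I=\frac{8\sqrt3\,\sigma_p}{p^2}(\beta\sigma_p+p\tau),\qquad W_\parallel=W_I+\frac{8\sqrt3\,\sigma_p}{p^2}(p\tau_{clv}-\delta_b\sigma_p). \tag{13}$$

### 2.4 Hexagonal ice of unrestricted shape

We now let the liquid surface deform again, and admit every crystal with basal and prismal faces whose hexagonal axis is along $n$. Contact lines on the crystal run parallel to the edges of the hexagonal prism, but may lie anywhere on its faces. We retain the assumptions on the surface tensions made in Section 2.3 and require

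$$0\le2\tau\le\tau_{cvs},\qquad\tau_{lvs}\ge0,\qquad\tau_{clv}\ge|\tau_{cvs}-\tau_{lvs}|+\tau,\qquad2p\tau\le\omega\sigma_p. \tag{14}$$

These conditions imply $\mu\ge0$. For $\theta=0$ only $\tau,\tau_{clv}\ge0$ and the last condition are needed.

**Horizontal sections.** Let $D$ be the section of the crystal at a height $z$ that contains no horizontal face or line. Let $M$ be the number of $clv$ points on $\partial D$, and let $\hat\sigma$ be the effective tension along $\partial D$. Set

$$g(z)=\oint_{\partial D}\hat\sigma+\tau_{clv}M-p|D|,\qquad J=\int\max(0,-g)\,dz.$$

Equation (5) gives $W\ge E-J$. Here $E$ collects the horizontal faces, the footprint and all the horizontal lines, including the term $\tau_{lvs}\Delta L_{lvs}$.

To prove a lower bound $W_0$ on the barrier, it suffices to show that

$$E\ge0\ \text{always},\qquad E\ge W_0\ \text{whenever some section has } g<0. \tag{15}$$

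Indeed, $J$ varies continuously along a growth path. It starts at zero and must be positive once $W<0$. It therefore takes arbitrarily small positive values, at which $W\ge W_0-J$.

For $0\le t<1$ let $P_t(X)$ be the perimeter of a plane set $X$, with sides of normal $n_0$ weighted by $1-t$. Put $a_t=\mathcal A((1,t))$, so that $a_0=2\sqrt3$. Equation (3) gives $P_t(X)\ge2\sqrt{a_t|X|}$. In particular,

$$\sigma_pP_0(D)<p|D|\quad\Longrightarrow\quad|D|>S_0\equiv4a_0\sigma_p^2/p^2. \tag{16}$$

Concavity in $|F\cap X|$ gives

$$\omega|X\setminus F|+\tau P_t(F)\ge\min\big(\omega|X|,\ 2\tau\sqrt{a_t|X|}\big). \tag{17}$$

For $t=0$ and $|X|\ge S_0$ the second entry is the smaller one, by eq. (14). Note also that $W_I=\beta S_0+2\tau\sqrt{a_0S_0}$.

**Horizontal lines for $\theta>0$.** Let $b$ be the horizontal unit vector normal to the undisturbed contact line, pointing to the dry side. Define

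$$w=\int_{\text{vapor arcs of }\partial D}b\cdot\nu,\qquad w_0=\int_{cvs}b\cdot\nu.$$

We need three estimates.

1. The planar divergence theorem on the dry part of the particle gives $\Delta L_{lvs}\ge-w_0$.

2. The displacement along the undisturbed contact line sums to zero around the boundary of any oriented surface. Apply this to the parts of the $cv$ interface above and below height $z$. The horizontal $clv$ lines must then have total length at least $|w|+|w-w_0|$.

3. If $t=0$, or if $b=n_0$, then
$$\tau L_{cls}+\tau_{cvs}L_{cvs}\ge\tau P_t(F)+[\tau_{cvs}-\tau(1-t)]w_0.$$
For $t=0$ this follows from $b\cdot\nu\le1$. For $b=n_0$, vapor arcs of normal $n_0$ give equality. On the other vapor arcs $b\cdot\nu\le1/2$, and $\tau_{cvs}\ge2\tau$ suffices. On liquid arcs the comparison is immediate.

Put $\lambda=\tau_{cvs}-\tau_{lvs}-\tau(1-t)$, so that $|\lambda|\le\tau_{clv}$ and $\tau_{clv}+\lambda=\mu+\tau t$. By the three estimates, the horizontal lines cost at least

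$$\tau P_t(F)+\lambda w_0+\tau_{clv}(|w|+|w-w_0|)\ \ge\ \tau P_t(F)+\tau_{clv}|w|+\lambda w.$$

Suppose now that all free basal faces have effective tension at least $\sigma_b$. A vertical line through $D\cap F$ meets horizontal faces costing at least $\beta$. A line through $D\setminus F$ meets faces costing at least $2\sigma_b=\beta+\omega$. The cost along any other vertical line is nonnegative. Consequently,

$$E\ge\beta|D|+\omega|D\setminus F|+\tau P_t(F)+\mu'w\qquad\text{for all }\ 0\le\mu'\le\mu+\tau t. \tag{18}$$

Taking $\mu'=0$ shows that $E\ge0$.

**No facet within its contact angle of the surface.** Let $\theta>0$ and $\varphi_i\ge\theta_i$ for all eight facets. Then $\hat\sigma\ge\sigma_p$, so $g<0$ implies $|D|>S_0$. Equations (17) and (18), with $t=\mu'=0$, give

$$E\ge\beta|D|+2\tau\sqrt{a_0|D|}\ge W_I.$$

The same argument, with no vapor present, proves $W_*^{imm}\ge W_I$.

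**Complete wetting, $\theta=0$.** Here again $\hat\sigma\ge\sigma_p$ on prismal faces. A basal face in the vapor has effective tension $\sigma_b-\delta_b$ if it faces up, and at least $\sigma_b+\delta_b$ if it faces down.

Let $S$ be the vertical projection of the crystal. Above a point of $S$, let $k\ge1$ be the number of upward faces. Let $j\le k$ be the number of upward minus downward faces exposed to vapor, and put $G=\{j\ge1\}$. The horizontal faces above this point cost at least

$$2k\sigma_b-\omega\mathbf 1_F-\delta_bj\ \ge\ 2\sigma_b-\omega\mathbf 1_F-\delta_b\mathbf 1_G,$$

because $\delta_b<2\sigma_b$. The integer $j$ jumps only across projections of horizontal $clv$ lines. Their length is therefore at least $P_0(G)$, and

$$E\ge\beta|S|+\omega|S\setminus F|+\tau P_0(F)-\delta_b|G|+2\tau_{clv}\sqrt{a_0|G|}\ \ge0.$$

If some section has $g<0$, then $|S|>S_0$. Equation (17) and concavity in $|G|\in[0,|S|]$ give

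$$E\ge\beta|S|+2\tau\sqrt{a_0|S|}+\min\big(0,\ 2\tau_{clv}\sqrt{a_0|S|}-\delta_b|S|\big).$$

Both alternatives increase with $|S|$, since $\beta>\delta_b$. Hence $E\ge\min(W_I,W_\parallel)$.

**Perpendicular surface, $\theta=90^\circ$ and $n_0=e=b$.** Assume that $\boldsymbol\rho$ is proper. Basal faces in the vapor cost $\sigma_b^v\ge\sigma_b$, so eq. (18) applies. Consider a section with $g<0$.

If $M=0$, each boundary loop lies in a single fluid. Since $\oint e\cdot\nu=0$ around a loop and $\sigma_p^v\ge\sigma_p$, eq. (16) applies. As before, $E\ge W_I$.

Otherwise $M\ge2$. Because $\theta_p\le60^\circ$, we have $\hat\sigma\ge\sigma_p-\delta_p$ on sides of normal $n_0$ and $\hat\sigma\ge\sigma_p$ on the others. Thus $g<0$ and eq. (3) give $|D|>4\mathcal A(\boldsymbol\sigma)/p^2$.

Introduce a multiplier $H>\beta/p$, and set

$$u=pH-\beta,\qquad a=H\sigma_p+\tau,\qquad d=\max(0,H\delta_p-\mu),\qquad t=d/a<1.$$

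The continuous function $a^2a_t/u^2$ tends to infinity as $u\to0$, and to $\mathcal A(\boldsymbol\sigma)/p^2$ as $H\to\infty$. We can therefore choose $H$ so that

$$|D|=a^2a_t/u^2. \tag{19}$$

Take $\mu'=H(\delta_p-\sigma_pt)$. It is nonnegative because $H\sigma_pt\le d\le H\delta_p$. It is admissible in eq. (18) because

$$\mu'-\mu-\tau t=H\delta_p-\mu-d\le0.$$

On a vapor arc,

$$H\hat\sigma+\mu'e\cdot\nu=H\sigma_p^v-(H\sigma_{lv}-\mu')\,e\cdot\nu.$$

This equals $H\sigma_p(1-t)$ for $\nu=n_0$. For the other normals it is at least $H\sigma_p$, since $e\cdot\nu\le1/2$ and $0\le\mu'\le H\sigma_{lv}$. On liquid arcs $H\hat\sigma=H\sigma_p$. Adding the negative quantity $Hg$ to the right side of eq. (18) therefore gives

$$E\ge\eta H-u|D|+H\sigma_pP_t(D)+\omega|D\setminus F|+\tau P_t(F).$$

By eq. (19), $\sqrt{a_t|D|}=u|D|/a$. Also $2\tau u/a\le2\tau p/\sigma_p\le\omega$, so the second entry in eq. (17) is the smaller one. It follows that

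$$E\ge\eta H-u|D|+2(H\sigma_p+\tau)\frac{u|D|}{a}=\eta H+\frac{\mathcal A((a,d))}{u}.$$

If $d>0$, the right side is $R(H)\ge W_\perp$. If $d=0$, it is at least $a_0(H\sigma_p+\tau)^2/u$, whose minimum over $H$ is $W_I$.

This proves eq. (15) in all three cases. Scaled copies of the prisms of Section 2.3 form growth paths that attain the bounds. Hence we have the following result.

*Under the conditions of this subsection, and over all the admitted crystals and menisci, $W_*^{imm}=W_I$ and*

$$W_*^{con}=\begin{cases}W_I,&\theta>0\text{ and }\varphi_i\ge\theta_i\text{ for all }i,\\ \min(W_I,W_\parallel),&\theta=0,\\ \min(W_I,W_\perp),&\theta=90^\circ,\ n_0=e,\ \boldsymbol\rho\text{ proper}.\end{cases} \tag{20}$$

*At $\theta=90^\circ$ the contact mode is thus enhanced if and only if $W_\perp<W_I$. On a completely wettable particle it is enhanced if and only if*

$$p\,\tau_{clv}<\delta_b\,\sigma_p. \tag{21}$$

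## 3 Numerical evaluations and discussion

The following numbers are direct substitutions into the formulas above. We use the illustrative parameters of ref. 4 for water at 253 K:

$$\sigma_{lv}=83,\quad\sigma_b=23,\quad\sigma_p=24,\quad\sigma_p^v=102,\quad\gamma=10\quad(\text{mJ/m}^2).$$

We also take $\sigma_b^v=102$ mJ/m², a value that the example of ref. 4 does not need. Then $p\simeq23.5$ MPa, $\theta_b\simeq17.9^\circ$ and $\theta_p\simeq20.0^\circ$. Without line tensions the exact barriers are as follows.

| Situation | Barrier in units of $k_BT$ |
|---|---|
| Immersion | 136.5 |
| Contact, $\theta=0$ | 120.0 |
| Contact, $\theta=90^\circ$, $n_0=e$ | 126.1 |
| Contact, $18^\circ\le\theta\le70^\circ$ or $110^\circ\le\theta\le162^\circ$, any azimuth | 136.5 |

The absence of enhancement in the last row persists for all line tensions satisfying eq. (14). Reference 4 concluded that the surface term favors the contact mode for any particle. This fails for particles that hold the basal plane parallel to their surface and have a contact angle in these ranges. Restriction (7) is one possible thermodynamic reason why smooth substrates may show no preference for the contact line.$^{3}$

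Exact alignment is not necessary, however. Let $\Lambda=0$ and $0<\theta<\theta_b$, and expose the top of a regular prism of side $r_0$ to the vapor. Keep the liquid surface horizontal inside the circumscribed circle. Outside it, give the surface the height

$$z=H+x(1-r_0^2/r^2)\tan\theta$$

wherever this is positive, where $x$ is the coordinate along which $\Pi$ rises. The correction to the plane can be cut off far away at arbitrarily small cost.

For a graph, $(1-e\cdot N)\,dA\le\frac12|\nabla z-\nabla z_\Pi|^2dx\,dy$. Also $\int_{r>r_0}|\nabla(r_0^2x/r^2)|^2=\pi r_0^2$. By eq. (5), the work differs from that of the immersed prism by at most

$$\sigma_{lv}r_0^2\Big[\pi\big(1-\cos\theta+\tfrac12\tan^2\theta\big)-\tfrac{3\sqrt3}{2}(1-\cos\theta_b)\Big].$$

This is negative for $\theta\le11^\circ$, so the barrier is strictly lowered throughout that range. The true threshold on the hydrophilic side is thus confined between $11^\circ$ and $18^\circ$.

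Next let $\tau_{clv}$ be the only nonzero line tension. Enhancement disappears at $\tau_{clv}\simeq4.1$ pN for $\theta=0$, and at about 4.4 pN for $\theta=90^\circ$. Since $p$ grows with supercooling, eq. (21) predicts that a positive $\tau_{clv}$ confines the advantage of the contact mode to mild supercooling, provided that the tensions vary slowly with temperature.

For $\tau_{clv}=-20$ pN, eq. (12) gives $75.1\,k_BT$. The first-order expression gives $77.6\,k_BT$, and the fixed shape gives $79.2\,k_BT$.

Stronger negative line tensions change the result qualitatively. Put $q=\xi\boldsymbol\sigma$ in eq. (10) and maximize over $\xi$. For large $H$ the maximum is at most

$$H\,[\mathcal A(\boldsymbol\sigma)/p+\eta]+O(1).$$

If $\mathcal A(\boldsymbol\sigma)+p\eta<0$, a thin prism can first lengthen and then widen without $W$ ever becoming positive. The barrier then vanishes, whatever the other three line tensions are.

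With the present parameters this happens for $\tau_{clv}<-39.2$ pN. The value used in ref. 4 is $-10^{-4}$ dyn, or $-1000$ pN. For that value the model has no contact barrier once the aspect ratio is free. The reduction of $12\,k_BT$ reported there is therefore not the barrier difference of the model.

## 4 Concluding remarks

Within capillarity theory, contact enhancement of faceted nuclei depends on alignment as well as on wettability. Equation (6) bounds the effect for any crystal symmetry and particle contact angle. Equation (9) replaces the first-order treatment of line tensions by an exact one. For hexagonal ice, eq. (20) gives the barrier over all the admitted crystals and menisci, and turns the comparison of the two modes into explicit necessary and sufficient conditions.

Some cases remain open. For $0<\varphi_i<\theta_i$ we have bounds but no exact barrier. Outside conditions (14), the results with line tension hold only within the polyhedral families of Section 2.3. Some restriction of this kind is needed for negative constant line tensions, which reward arbitrarily fine corrugation of the contact lines. Particle curvature, contact-line pinning and kinetic prefactors have not been treated.
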